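\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Contractive projections and monotone bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a 1-complemented subspace of a space with a monotone basis
need not have a monotone basis. In the real case this can happen even
if the larger space has a 1-unconditional basis, and the subspace may
admit no norm-one projection of finite rank greater than one. We also
prove that the 1-complemented subspaces of spaces with monotone bases
are, up to isometry, exactly the separable spaces with the metric
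approximation property.
\end{abstract}

\maketitle

\section{Introduction}

There are two independent parts to this paper. Both concern the
following question, which is Problem~7.10 in Randrianantoanina's survey
\cite{Ran}: does every 1-complemented subspace of a space with a
monotone basis have a monotone basis? A basis always means a Schauder
basis, and it is monotone if its partial sum projections have norm one.

In the first part we show (Theorem~\ref{main}) that the answer is
negative even for real spaces with a 1-unconditional basis. We give
$c_0$ an equivalent 1-unconditional norm and find a 1-complemented
subspace of infinite dimension on which every projection of finite rank
at least two has norm greater than one.

The earlier results pointed the other way. The answer is positive when
the larger space is finite-dimensional \cite[Theorem~7.11]{Ran}.
Rosenthal \cite{Ros} proved that reverse monotone bases pass to
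reflexive 1-complemented subspaces (cf.\ \cite[Theorem~7.12]{Ran}). By a
theorem of Kalton and Wood \cite{KW}, a 1-complemented subspace of a
complex space with a 1-unconditional basis has a 1-unconditional basis,
and so a monotone one. Benyamini, Flinn and Lewis \cite{BFL} showed that
1-unconditionality may be lost in the real case. Their example is
finite-dimensional and therefore still has a monotone basis.
Theorem~\ref{main} shows that this much weaker conclusion fails as well.

Our method is to construct a projection which decreases the norm by a
definite amount whenever it moves a vector. Such a projection remains
contractive after any sufficiently small 1-unconditional perturbation of
the norm, and we choose a perturbation which excludes the projections of
finite rank.

In the second part we determine all 1-complemented subspaces of spaces
with monotone bases, real or complex. They are the separable spaces with
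the metric approximation property, and the larger space can be taken
reflexive when the subspace is (Theorem~\ref{map}). In particular such a
subspace may have no basis at all (Corollary~\ref{nobasis}).

The isomorphic form of this statement is the classical theorem of
Pe{\l}czy\'nski \cite{Pel} and Johnson, Rosenthal and Zippin \cite{JRZ}.
The closest isometric result we know is due to Mujica and Vieira
\cite{MV}: a separable space with the $\la$-bounded approximation
property is, for every $\e>0$, 1-complemented in a space with basis
constant at most $\la+\e$. The question above needs $\e=0$, which we
obtain by a short modification of Pe{\l}czy\'nski's construction.

\section{Norm-one complemented subspaces of real spaces with
1-unconditional bases}

All spaces in this section are real. A basis is {\bf 1-unconditional} if
the norm of a vector depends only on the absolute values of its
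coordinates. Such a basis is monotone in every ordering.

\begin{thm}\label{main}
Let $\e>0$. There exist an equivalent norm on $c_0$, for which the unit
vector basis is 1-unconditional, and a subspace $Y$, 1-complemented in
this norm, such that

$(a)$ $Y$ is $(1+\e)$-isomorphic to $c_0$ with its usual norm,

$(b)$ every projection $Q$ on $Y$ with $2\le\dim QY<\infty$ satisfies
$\|Q\|>1$.

In particular $Y$ has no monotone basis and no monotone
finite-dimensional decomposition.
\end{thm}

\begin{rem}
By $(a)$, $Y$ has an unconditional basis. So Theorem~\ref{main} does not
decide whether every 1-complemented subspace of a real space with a
1-unconditional basis has an unconditional basis with some constant
\cite[Problem~1.4]{Ran}. We also do not know whether $(b)$ can hold for
an infinite-dimensional 1-complemented subspace of a reflexive space
with a 1-unconditional basis.
\end{rem}

We index the coordinates by the tree $T$ of finite words in the letters
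$0,1$. The empty word is $\emptyset$, the length of $v$ is $|v|$, and
$T_n=\{v:|v|\le n\}$. Write $d_v(x)=x_{v0}-x_{v1}$ and put
\begin{gather*}
Y=\{y\in c_0(T): y_v=y_{v0}+y_{v1}\text{ for all }v\in T\},\\
M(y)=\max\Big\{|y_\emptyset|,\ \sup_{v\in T}|d_v(y)|\Big\}.
\end{gather*}
Every $y\in Y$ satisfies
\begin{equation}\label{rec}
y_{v0}=\tfrac12(y_v+d_v(y)),\qquad y_{v1}=\tfrac12(y_v-d_v(y)).
\end{equation}
Hence $\|y\|_\infty\le M(y)\le2\|y\|_\infty$ and
\begin{equation}\label{sum}
|y_{v0}|+|y_{v1}|=\max\{|y_v|,|d_v(y)|\}\le M(y).
\end{equation}
Conversely, any $y_\emptyset\in\R$ and $(d_v)\in c_0(T)$ determine an
element of $Y$ by \eqref{rec}. Indeed, the numbers
$t_n=\max_{|v|=n}|y_v|$ satisfy
$2t_{n+1}\le t_n+\max_{|v|=n}|d_v|$ and so tend to zero. Thus $(Y,M)$ is
isometric to $c_0$.

The proof of the theorem rests on two lemmas. The first provides the
projection and the second the perturbation.

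\begin{lem}\label{proj}
There exist a bounded projection $P$ of $c_0(T)$ onto $Y$ and numbers
$0<\delta_n\le w_n$, with $\sum_{n\ge0}2^nw_n\le\e/2$, such that the norms
$$L(x)=\sum_{u\in T}w_{|u|}|x_u|,\qquad
\Delta(x)=\sum_{u\in T}\delta_{|u|}|x_u|$$
satisfy
\begin{equation}\label{gain}
M(Px)+L(Px)+\Delta(x-Px)\le M(y)+L(y)
\end{equation}
whenever $y\in Y$ and $|x|=|y|$.
\end{lem}

\begin{lem}\label{pert}
There exists a norm $\sigma\le\Delta$ on $c_0(T)$ such that

$(a)$ $\sigma(x)$ depends only on $|x|$, and $\sigma$ is of class $C^2$
away from $0$,

$(b)$ for every two-dimensional $F\subset c_0(T)$ there is a subspace
$H\subset c_0(T)$ of finite codimension with this property: if $h\in H$
and $\sigma'(y)h=0$ for all nonzero $y\in F$, then $h$ is disjoint from
every element of $F$.
\end{lem}

We deduce the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{main}]
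Put $\rho=M+L+\sigma$ on $Y$. Then $M\le\rho\le(1+\e)M$. Let $y\in Y$ and
$|x|=|y|$. Since
$$\sigma(Px)\le\sigma(x)+\sigma(x-Px)\le\sigma(y)+\Delta(x-Px),$$
inequality \eqref{gain} gives
\begin{equation}\label{signs}
\rho(Px)\le\rho(y).
\end{equation}
Define, for $x\in c_0(T)$,
$$\|x\|=\max\Big\{\|x\|_\infty,\
\sup_{\theta\in\{-1,1\}^T}\rho(P(\theta x))\Big\}.$$
This is an equivalent norm for which the unit vector basis is
1-unconditional. By \eqref{signs} it coincides with $\rho$ on $Y$. Hence
$\|Px\|=\rho(Px)\le\|x\|$ for all $x$. So $Y$ is 1-complemented and $(a)$
holds.

Suppose that $Q$ is a norm-one projection on $Y$ with
$2\le\dim QY<\infty$. Take linearly independent $f,g\in QY$, let $F$ be
their span, and put
$$S=\supp f\cup\supp g,\qquad Y_S=\{h\in Y:\supp h\subset S\}.$$

We claim that $\dim Y_S=\infty$. There are arbitrarily long words $v$
with $f_{v0}f_{v1}\ne0$. Otherwise some nonzero value of $f$ would be
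repeated along an infinite branch, which is impossible in $c_0(T)$. For
such a $v$ define $h$ to be $f/f_{v0}$ on the words beginning with $v0$,
$-f/f_{v1}$ on the words beginning with $v1$, and $0$ elsewhere. Then $h$
is a nonzero element of $Y_S$ vanishing on $T_{|v|}$. The claim follows.

Since $F$ is finite-dimensional, there is an $n$ such that
$|d_v(y)|\le M(y)/2$ for all $y\in F$ and $|v|\ge n$. Let $H$ be given by
Lemma~\ref{pert}. By the claim there is a nonzero
$$h\in Y_S\cap H\cap\ker Q$$
which vanishes on $T_n$. For every nonzero $y\in F$ we have
$M(y+sh)=M(y)$ when $|s|$ is small, by the choice of $n$. Also, for all
$s\in\R$,
$$\rho(y+sh)\ge\rho(Q(y+sh))=\rho(y).$$

Put $y(t)=f\cos t+g\sin t$. For all but countably many $t$ the support of
$y(t)$ is the whole of $S$. For these $t$ the function
$s\mapsto L(y(t)+sh)$ is differentiable at $0$, by dominated convergence.
As $s\mapsto\rho(y(t)+sh)$ has a minimum there, we obtain
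\begin{equation}\label{der}
\sigma'(y(t))h=-\sum_{u\in S}w_{|u|}h_u\sgn y_u(t).
\end{equation}
Differentiate \eqref{der} in $t$ in the sense of distributions. On the
left we get a continuous function. On the right we get a locally finite
purely atomic measure, because $\sum_u w_{|u|}|h_u|<\infty$ and each
$\sgn y_u(t)$ is a step function with two jumps per period. So both
derivatives vanish and $\sigma'(y(t))h$ is constant. It changes sign when
$t$ is replaced by $t+\pi$, so it is zero.

By homogeneity $\sigma'(y)h=0$ for all nonzero $y\in F$, and
Lemma~\ref{pert} shows that $h$ vanishes on $S$. Since
$\supp h\subset S$, we get $h=0$. This contradiction proves $(b)$.
\end{proof}

Lemma~\ref{proj} will be proved one level of the tree at a time, by means
of the following inequality. It is here that the scalars must be real.

\begin{lem}\label{three}
Let $0<m\le K$ and $\varphi(t)=\max\{mt,Kt\}$. Let $0<\al\le1/4$ satisfy
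$\al(K+2m)\le m$. Suppose that $a,b,c\in\R$ and that $|a|$ equals $|b+c|$
or $|b-c|$. Then $\hat a=(1-\al)a+\al(b+c)$ satisfies
$$\varphi(|\hat a|-|a|)+m\max\{|\hat a|,|b-c|\}+\al m|a-b-c|
\le m(|b|+|c|).$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{three}]
Changing all three signs if necessary, we may assume that $a\ge0$. Let
$q$ be the point of $[-a,a]$ nearest to $b+c$, and let $r=|b+c-q|$. Since
$(1-\al)a+\al q\ge0$, we have
$$|\hat a|\le a-\al(a-q)+\al r,\qquad |a-b-c|\le(a-q)+r.$$
Moreover
$$\max\{a,|b-c|\}\le|b|+|c|-r.$$
This is clear if $r=0$. If $r>0$ then $|b+c|=a+r>a$, so $|b-c|=a$ and
$|b|+|c|=a+r$.

The function $\varphi$ is increasing and subadditive. Therefore the left
side of the required inequality is at most
\begin{multline*}
-m\al(a-q)+K\al r+m(|b|+|c|-r+\al r)+\al m(a-q+r)\\
=m(|b|+|c|)+r\big(\al(K+2m)-m\big)\le m(|b|+|c|).
\end{multline*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{proj}]
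We will choose numbers $\al_n\in(0,1/4]$ inductively. They determine the
remaining constants by
$$w_0=\mu_0=\e/4,\qquad w_{n+1}=\mu_n/4,\qquad
\delta_n=\mu_{n+1}=\al_nw_{n+1}/2.$$
Thus $\mu_n\le w_n$ and $w_{n+1}\le w_n/4$. It follows that
$\delta_n\le w_n$ and $\sum2^nw_n\le\e/2$.

Let $Y_n$ be the space of all $y\in\R^{T_n}$ with $y_v=y_{v0}+y_{v1}$ for
$|v|<n$. On $Y_n$ we define $M$ and $L$ as before, keeping only the terms
which involve no coordinate outside $T_n$. Formulas \eqref{rec} and
\eqref{sum} remain valid for $|v|<n$. Given $x\in\R^{T_n}$, define
$\xi\in\R^{T_n}$ by $\xi_v=x_v$ for $|v|=n$ and
\begin{equation}\label{xi}
\xi_v=(1-\al_{|v|})x_v+\al_{|v|}(\xi_{v0}+\xi_{v1})
\end{equation}
for $|v|<n$. Let $P_nx$ be the element $z\in Y_n$ with
\begin{equation}\label{zed}
z_\emptyset=\xi_\emptyset,\qquad d_v(z)=d_v(\xi)
\end{equation}
for $|v|<n$. For $y\in Y_n$, $x\in\R^{T_n}$ and $z=P_nx$ put
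$$\Phi_n(x,y)=L(z)+\big(M(z)-M(y)\big)^+
+\sum_{|u|<n}\delta_{|u|}|x_u-z_u|.$$
We will arrange that, for every $n$,
\begin{equation}\label{ind}
\Phi_n(x,y)+\mu_n\|x-P_nx\|_1\le L(y)\qquad(y\in Y_n,\ |x|=|y|).
\end{equation}
This statement involves only $\al_0,\dots,\al_{n-1}$. It holds for $n=0$
because $P_0$ is the identity. Assume it for some $n$ and put
$m=w_{n+1}=\mu_n/4$.

We first extend \eqref{ind} to arbitrary $x$. Fix $y\in Y_n$. Since
$m\le w_k$ for $k\le n$, the function
$$x\longmapsto\Phi_n(x,y)-m\|P_nx\|_1+3m\|x-P_nx\|_1$$
is convex. By \eqref{ind} and the triangle inequality it is at most
$L(y)-m\|y\|_1$ when $|x|=|y|$. By convexity the same bound holds when
$|x|\le|y|$. Using $\|P_nx\|_1\le\|x\|_1+\|x-P_nx\|_1$ we get
$$\Phi_n(x,y)+2m\|x-P_nx\|_1\le L(y)+m(\|x\|_1-\|y\|_1)
\qquad(|x|\le|y|).$$
The left side is a Lipschitz function of $x\in(\R^{T_n},\|\cdot\|_1)$,
with a constant $K\ge m$ which does not depend on $y$. Compare an
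arbitrary $x$ with the vector obtained by truncating each $x_u$ to
$[-|y_u|,|y_u|]$. With $\varphi(t)=\max\{mt,Kt\}$ this gives
\begin{equation}\label{ext}
\Phi_n(x,y)+2m\|x-P_nx\|_1\le L(y)+\sum_{u\in T_n}\varphi(|x_u|-|y_u|)
\end{equation}
for all $x\in\R^{T_n}$ and $y\in Y_n$. We now choose
$$\al=\al_n=\min\Big\{\frac14,\frac{m}{K+2m}\Big\}.$$

Let $y\in Y_{n+1}$, $|x|=|y|$ and $z=P_{n+1}x$. Denote by $y',z'$ the
restrictions of $y,z$ to $T_n$. Define $\hat x\in\R^{T_n}$ by
$$\hat x_v=\begin{cases}x_v,&|v|<n,\\
(1-\al)x_v+\al(x_{v0}+x_{v1}),&|v|=n.\end{cases}$$
By \eqref{xi} and \eqref{zed}, $z'=P_n\hat x$, and $d_v(z)=d_v(x)$ for
$|v|=n$. Put
$$E=\|\hat x-z'\|_1,\qquad V=\sum_{|v|=n}|x_v-x_{v0}-x_{v1}|,\qquad
B=\sum_{|v|=n}\max\{|\hat x_v|,|d_v(x)|\}.$$

By the equality in \eqref{sum},
\begin{equation}\label{e1}
L(z)=L(z')+m\sum_{|v|=n}\max\{|z_v|,|d_v(x)|\}\le L(z')+mB+mE.
\end{equation}
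For $|v|=n$ we have $|d_v(z)|\le|y_{v0}|+|y_{v1}|\le M(y)$. Since also
$M(y')\le M(y)$,
\begin{equation}\label{e2}
\big(M(z)-M(y)\big)^+\le\big(M(z')-M(y')\big)^+.
\end{equation}
The coordinates in $T_n$ contribute at most $E+\al V$ to $\|x-z\|_1$. For
$|v|=n$ and $i=0,1$ we have $z_{vi}-x_{vi}=(z_v-x_{v0}-x_{v1})/2$, so the
last level contributes at most $E+(1-\al)V$. Hence
\begin{equation}\label{e3}
(\delta_n+\mu_{n+1})\|x-z\|_1\le\al m(2E+V)\le mE+\al mV.
\end{equation}

Now combine \eqref{e1}, \eqref{e2} and \eqref{e3}, apply \eqref{ext} to
$\hat x$ and $y'$, and then apply Lemma~\ref{three} to each triple
$(x_v,x_{v0},x_{v1})$ with $|v|=n$. The lemma applies because $|x|=|y|$
and $y_v=y_{v0}+y_{v1}$. We obtain
\begin{align*}
\Phi_{n+1}(x,y)+\mu_{n+1}\|x-z\|_1
&\le\Phi_n(\hat x,y')+2mE+mB+\al mV\\
&\le L(y')+\sum_{|v|=n}\varphi(|\hat x_v|-|x_v|)+mB+\al mV\\
&\le L(y')+m\sum_{|v|=n}(|y_{v0}|+|y_{v1}|)=L(y).
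\end{align*}
This completes the induction.

It remains to pass to the infinite tree. Let $x\in c_0(T)$. The right
side of \eqref{xi}, taken for all $v\in T$, is a $\frac12$-Lipschitz map
of $c_0(T)$ into itself in the variable $\xi$. So \eqref{xi} has a unique
solution $\xi\in c_0(T)$, which depends linearly and boundedly on $x$.
Let $Px$ be the element $z\in Y$ which satisfies \eqref{zed} for all $v$.
If $x\in Y$ then $\xi=x$ and $Px=x$. Thus $P$ is a bounded projection
onto $Y$.

Let $\xi^n$ be the vector used to define $z^n=P_n(x|_{T_n})$. Then
$$|\xi_v-\xi^n_v|\le2^{|v|-n}\|\xi-x\|_\infty\qquad(v\in T_n),$$
so $z^n\to Px$ coordinatewise. If $y\in Y$ and $|x|=|y|$, then
\eqref{ind} gives
$$M(z^n)+L(z^n)+\sum_{|u|<n}\delta_{|u|}|x_u-z^n_u|\le M(y)+L(y).$$
On the left keep only the terms involving a fixed $T_k$. Letting
$n\to\infty$ and then $k\to\infty$, we get \eqref{gain}.
\end{proof}

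The idea of destroying orthogonality relations in $c_0$ by adding a
rapidly convergent series to the norm appears in Read's work
\cite{Read}. Our terms have to be even in each coordinate, and we tell
them apart by their degrees.

\begin{proof}[Proof of Lemma~\ref{pert}]
Let $(a_j,u_j)_{j\ge1}$ be a sequence in which every element of
$T\times T$ occurs infinitely often. For nonzero $\xi\in\ell_2(T)$ put
$$G_j(\xi)=\frac{\xi_{a_j}^{2j}\,\xi_{u_j}^2}{\|\xi\|_2^{2j+1}},\qquad
\tau(\xi)=\|\xi\|_2+c\sum_{j=1}^\infty2^{-j^3}G_j(\xi),$$
where $0<c\le1$, and let $\tau(0)=0$. Then $\tau$ is positively
homogeneous, depends only on $|\xi|$, and satisfies
$\|\xi\|_2\le\tau(\xi)\le2\|\xi\|_2$.

By the product rule, $\|G_j'(\xi)\|\le Cj^2$ and
$\|G_j''(\xi)\|\le Cj^2/\|\xi\|_2$ with an absolute constant $C$. So
$\tau$ is of class $C^2$ away from $0$. Homogeneity gives
$\tau''(\xi)(\xi,\cdot)=0$. If $\|\xi\|_2=1$ and $\eta\perp\xi$, then
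$$\tau''(\xi)(\eta,\eta)\ge
\Big(1-cC\sum_{j=1}^\infty j^22^{-j^3}\Big)\|\eta\|_2^2.$$
Fix $c$ so small that the factor in parentheses is positive. Then $\tau$
is convex on every line which misses $0$, and by continuity on every
line. Thus $\tau$ is a norm.

Define $D:c_0(T)\to\ell_2(T)$ by $(Dx)_u=\delta_{|u|}x_u/2$ and put
$\sigma(x)=\tau(Dx)$. Then $\sigma(x)\le2\|Dx\|_1=\Delta(x)$, and $(a)$
holds.

Let $F$ be two-dimensional and let $f,g$ be an orthonormal basis of $DF$.
Put $\xi(t)=f\cos t+g\sin t$. The coefficient of $e^{it}$ in $\xi_u(t)$
is $\zeta_u=(f_u-ig_u)/2$. Fix $a\in T$ with $\zeta_a\ne0$ and let
$$H=\{h\in c_0(T):h_a=0,\ Dh\perp DF\}.$$
Suppose that $h\in H$ and $\sigma'(y)h=0$ for all nonzero $y\in F$. Put
$\eta=Dh$. Since $\|\xi(t)\|_2=1$ and $\eta\perp\xi(t)$, the derivative
of $\|\cdot\|_2$ at $\xi(t)$ in the direction $\eta$ vanishes. Hence
\begin{equation}\label{trig}
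\sum_{j=1}^\infty2^{-j^3}p_j(t)=0\qquad(t\in\R),
\end{equation}
where
$$p_j(t)=G_j'(\xi(t))\eta
=2j\,\xi_{a_j}(t)^{2j-1}\xi_{u_j}(t)^2\,\eta_{a_j}
+2\,\xi_{a_j}(t)^{2j}\xi_{u_j}(t)\,\eta_{u_j}.$$
This is a trigonometric polynomial of degree at most $2j+1$, and
$|p_j|\le(2j+2)\|\eta\|_2$.

Fix $u\in T$ and take $j$ with $(a_j,u_j)=(a,u)$. As $\eta_a=0$, the
coefficient of $e^{i(2j+1)t}$ in $p_j$ is $2\zeta_a^{2j}\zeta_u\eta_u$.
This frequency does not occur in $p_k$ for $k<j$. So \eqref{trig} yields
$$2|\zeta_a|^{2j}|\zeta_u\eta_u|
\le\|\eta\|_2\sum_{k>j}(2k+2)2^{j^3-k^3}=O\big(2^{-3j^2}\big).$$
Since $j$ can be arbitrarily large, $\zeta_u\eta_u=0$. Thus $h_u=0$
whenever $u$ is in the support of an element of $F$, which is $(b)$.
\end{proof}

\section{Monotone bases and the metric approximation property}

In this section the scalars are real or complex. A separable Banach space
$Y$ has the {\bf $\la$-bounded approximation property} if there are
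finite rank operators $A_n$ on $Y$ with $\|A_n\|\le\la$ and $A_n\to I$
strongly. For $\la=1$ this is the {\bf metric approximation property}.
The {\bf basis constant} of a basis is the supremum of the norms of its
partial sum projections $\pi_n$.

\begin{thm}\label{map}
Let $Y\ne\{0\}$ be a separable Banach space and let $\la\ge1$. Then $Y$
has the $\la$-bounded approximation property if and only if $Y$ is
isometric to a 1-complemented subspace of a Banach space $X$ which has a
basis with basis constant at most $\la$.

Moreover, when these conditions hold,

$(a)$ if $Y$ is finite-dimensional, then $X$ can be chosen isomorphic to
$\ell_2$ and with a monotone basis,

$(b)$ if $Y$ is reflexive, then $X$ can be chosen reflexive and with a
monotone basis.
\end{thm}

The proof uses the next lemma. The cyclic subdivision in it is
Pe{\l}czy\'nski's \cite{Pel}. We carry it out along a path which stays
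strictly inside the ball of radius $\la$, so that the errors do not
increase the constant.

\begin{lem}\label{path}
Let $(A_n)_{n\ge1}$ be as in the definition above, with $A_n=I$ if
$\dim Y<\infty$. There are operators $S_0=0,S_1,S_2,\dots$ on $Y$ such
that $\|S_k\|\le\la$, each $S_k-S_{k-1}$ has rank one, and $S_k\to I$
strongly. If $A_n^*\to I$ strongly, then $S_k^*\to I$ strongly. If
$\dim Y<\infty$, we can also have $\sum_k\|S_k-S_{k-1}\|<\infty$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{path}]
Put $U_0=0$ and $U_n=(1-2^{-n})A_n$. For each $n\ge1$ with
$U_n\ne U_{n-1}$ write $U_n-U_{n-1}=R_1+\dots+R_r$, where the $R_i$ have
rank one, and choose an integer $N\ge2^n\sum_i\|R_i\|$. Pass from
$U_{n-1}$ to $U_n$ by adding $R_1/N,\dots,R_r/N$ one at a time and
repeating this cycle $N$ times. Let $(S_k)$ list, in order, the operators
obtained for $n=1,2,\dots$.

An operator obtained at stage $n$ is within $2^{-n}$ of a convex
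combination of $U_{n-1}$ and $U_n$. So its norm is at most
$(1-2^{-n})\la+2^{-n}\le\la$, and both assertions about strong
convergence follow. If $\dim Y<\infty$ then $U_n-U_{n-1}=2^{-n}I$. Using
multiples of one fixed decomposition of $I$ at every stage, we get the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{map}]
If $P$ is a norm-one projection of $X$ onto $Y$, the operators
$P\pi_n|_Y$ show that $Y$ has the $\la$-bounded approximation property.

Conversely, take $(S_k)$ from Lemma~\ref{path} and write
$(S_k-S_{k-1})y=f_k(y)y_k$ with nonzero $f_k\in Y^*$ and $y_k\in Y$. As
in \cite{Pel}, let $Z$ be the space of scalar sequences $a$ for which
$\sum a_ky_k$ converges. We give it the norm
$$\|a\|_Z=\max\Big\{\Big\|\sum_{k=1}^\infty a_ky_k\Big\|,\
\frac1\la\sup_n\Big\|\sum_{k=1}^na_ky_k\Big\|\Big\}.$$
Then $Z$ is a Banach space, and the unit vectors $e_k$ form a basis of
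$Z$ with $\|\pi_n\|\le\la$. The operators
$$J:Y\to Z,\quad Jy=(f_k(y))_k,\qquad\qquad
R:Z\to Y,\quad Ra=\sum_ka_ky_k,$$
are contractions and $RJ=I$. Hence $J$ is an isometry and $JR$ is a
norm-one projection onto $JY$. So we may take $X=Z$.

$(a)$ Use $\la=1$ and normalize so that $\|f_k\|=\|y_k\|$. By
Lemma~\ref{path},
$$C^2=\sum_k\|f_k\|^2=\sum_k\|y_k\|^2<\infty.$$
Thus $\|a\|_Z\le C\|a\|_2$ for $a\in\ell_2$, and $\|Jy\|_2\le C\|y\|$ for
$y\in Y$. Let $X$ be $\ell_2$ with the equivalent norm
$\max\{\|a\|_Z,\|a\|_2/C\}$. Its unit vector basis is monotone, and
$J:Y\to X$ and $R:X\to Y$ are still contractions.

$(b)$ By Grothendieck's theorem a reflexive space with the approximation
property has the metric approximation property
\cite[Theorem~1.e.15]{LT1}. So we may again use $\la=1$. By reflexivity
$A_n^*f\to f$ weakly for every $f$ in the separable space $Y^*$. Passing
to convex combinations of far out terms, by Mazur's theorem, we may
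assume that $A_n^*\to I$ strongly. Then $S_k^*\to I$ strongly.

Let $W$ be the closed absolutely convex hull in $Z$ of the set
$$\{\pi_nJy:n\ge1,\ y\in B_Y\},$$
where $B_Y$ is the closed unit ball. Then $JB_Y\subset W\subset B_Z$ and
$\pi_nW\subset W$ for all $n$.

We claim that $W$ is weakly compact. By the theorems of Krein and
Eberlein--\v{S}mulian it suffices to find a weakly convergent subsequence
of any sequence $\pi_{n_j}Jz_j$ with $z_j\in B_Y$. This is trivial if
$(n_j)$ has a bounded subsequence. So assume that $n_j\to\infty$ and that
$z_j\to z$ weakly. Since $\pi_{n_j}Jz\to Jz$, we have to show that
$b_j=\pi_{n_j}J(z_j-z)$ is weakly null.

The sequence $(b_j)$ is bounded and tends to zero coordinatewise. Also
$Rb_j=S_{n_j}(z_j-z)$ is weakly null, because $S_k^*\to I$ strongly. The
map $a\mapsto(R\pi_na)_n$ embeds $Z$ isometrically into the space of
convergent $Y$-valued sequences. Hence every functional on $Z$ has the
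form
$$a\longmapsto g_0(Ra)+\sum_{n\ge1}g_n(R\pi_na),\qquad
g_n\in Y^*,\quad\sum_n\|g_n\|<\infty.$$
Such a functional tends to zero on $(b_j)$, and the claim is proved.

Let $\|\cdot\|_{(j)}$ be the Minkowski functional of $2^jW+2^{-j}B_Z$.
Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite[Lemma~1]{DFJP} proved
that, for weakly compact $W$, the space $X$ of all $a\in Z$ for which
$(\sum_{j\ge1}\|a\|_{(j)}^2)^{1/2}$ is finite is a reflexive Banach space
under this norm. In the spirit of the isometric version of their lemma
\cite{LNO}, we rescale the norm:
$$\|a\|_X=\Big(\sum_{j\ge1}(2^j+2^{-j})^{-2}\Big)^{-1/2}
\Big(\sum_{j\ge1}\|a\|_{(j)}^2\Big)^{1/2}.$$
The inclusions
$$(2^j+2^{-j})W\subset2^jW+2^{-j}B_Z\subset(2^j+2^{-j})B_Z$$
give $W\subset B_X\subset B_Z$. So $J:Y\to X$ and $R:X\to Y$ are
contractions, and $Y$ is isometric to a 1-complemented subspace of $X$.

Each $\pi_n$ maps $W$ and $B_Z$ into themselves and is therefore a
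contraction on $X$. Each $e_k$ lies in $X$, since
$f_k(y)e_k=(\pi_k-\pi_{k-1})Jy$. For $a\in X$ the sequence $(\pi_na)$ is
bounded in the reflexive space $X$ and converges to $a$ in $Z$, so it
converges to $a$ weakly in $X$. Hence the span of the $e_k$ is dense in
$X$, and $(e_k)$ is a monotone basis of $X$.
\end{proof}

Szarek \cite{Sz} constructed a separable reflexive space which has the
bounded approximation property and no basis. Applying
Theorem~\ref{map}$(b)$ to it we obtain the following.

\begin{cor}\label{nobasis}
There is a reflexive Banach space with a monotone basis which has a
1-complemented subspace without any Schauder basis.
\end{cor}

\begin{rem}
The space $X$ in Theorem~\ref{map}$(a)$ cannot in general be
finite-dimensional. If it is, then $Y$ has a monotone basis
\cite[Theorem~7.11]{Ran}, and Bohnenblust \cite{Boh} found
finite-dimensional spaces which have none.
\end{rem}

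\end{document}
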